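\documentclass[12pt]{amsart}
\usepackage{amsmath}\usepackage{amssymb}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\begin{document}

\title[]{$K_2$-regularity, normality and commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Haesemeyer and Weibel that
$K_2$-regularity implies normality, using a companion matrix and its
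adjugate in place of excision and \'etale descent. The proof does not
need the normalization to be finite, and it extends to all noetherian
rings containing a field.
\end{abstract}
\maketitle

For a commutative ring $A$, let $NK_n(A)$ be the kernel of the split
surjection $K_n(A[t])\to K_n(A)$ given by $t\mapsto 0$. As in \cite{HW},
we call $A$ {\it $K_n$-regular} when $NK_s(A)$ vanishes for every
$s\le n$. Vorst showed in \cite{Vorst} that $K_2$-regular affine curves
are regular, and conjectured that $K_{d+1}$-regularity forces regularity
in dimension $d$. This is now known in characteristic zero \cite{CHW} and
over perfect fields \cite{KST}. In characteristic zero, $K_2$-regularity
already suffices for affine local complete intersections \cite{Shen} and
for affine toric varieties \cite{HHW}. For general singularities,
Haesemeyer and Weibel proved in \cite[Theorem 0.1]{HW} that a
$K_2$-regular noetherian $\Q$-algebra with finite normalization is normal.

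The purpose of this note is to prove their theorem more simply. The
finiteness hypothesis plays no role in the argument
(Theorem \ref{thm:normal}):

\begin{thm}\label{thm A}
Every $K_2$-regular commutative noetherian $\Q$-algebra is normal.
\end{thm}

The proof in \cite{HW} reduces to a local ring by Vorst's localization
theorem, and determines the conductor using relative $K$-groups and
excision. It then passes to the strict henselization, where the branches
separate and there are elements $f,g$ with $fg=0$. The Dennis trace
detects the Dennis--Stein symbol $\langle f,gt\rangle$, and van der
Kallen's \'etale descent theorem \cite{vdK} carries the conclusion back to
the original ring.

Our observation is that the branches need not be separated, because
{\it matrices} $P,Q$ with $PQ=QP=0$ can be read off from an equation of
integral dependence. A short cocycle calculation shows that
$\tr(Q\,dP)=0$ if $NK_2(A)=0$, and this identity leads to normality. We
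use no relative groups, excision, henselization, or localization and
descent theorems for $NK_*$. All that we need from $K$-theory is the
definition of $K_0$ and $K_1$, and the description of $K_2$ as the second
homology of the elementary group.

\begin{ex}
The two branches of the domain $A=\R[u,v]/(u^2+v^2)$ are only defined over
$\mathbb{C}$. Nevertheless, the matrices
\[
P=\begin{pmatrix} v&u\\-u&v\end{pmatrix},\qquad
Q=\begin{pmatrix} u&v\\-v&u\end{pmatrix}
\]
satisfy $PQ=QP=0$. Since $\tr(Q\,dP)=2(u\,dv-v\,du)$ is nonzero, so is
$NK_2(A)$.
\end{ex}

In positive characteristic, \cite[Theorem 1.9]{HW} treats two-dimensional
rings with finite normalization and with perfect residue fields at maximal
ideals. One more pair of matrices recovers this case, and removes the
restrictions (Theorem \ref{thm:normal-p}):

\begin{thm}\label{thm B}
Every $K_2$-regular commutative noetherian $\mathbb{F}_p$-algebra is
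normal.
\end{thm}

\begin{rem}
The idea of building a class in $NK_2$ from a vanishing product, and
detecting it by a differential form, is taken from
\cite[Proposition 1.8]{HW}; it has antecedents in \cite{Vorst} and
\cite{DK}. In Lemma \ref{lem:cocycle}, the cycle is Milnor's product
$g\star h$ \cite[\S8]{Milnor} and the cocycle is a form of the Dennis
trace. Lemma \ref{lem:seminormal} is Schanuel's classical example, the
easy half of the Traverso--Swan theorem \cite{Traverso,Swan}, and its use
to show that a conductor is radical follows \cite[Lemma 1.3]{Traverso}.
Proofs of both lemmas are included.
\end{rem}

\section{Normality in characteristic zero.}\label{sec:zero}

This section contains the whole proof of Theorem \ref{thm A}. All rings
are commutative, and $\Omega^*_A$ denotes differential forms over $\Z$.
Derivations are applied to matrices entry by entry, and scalars are
identified with scalar matrices. We write $E(A)$ for the stable elementary
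group, and use the natural isomorphism $K_2(A)\cong H_2(E(A),\Z)$ of
\cite[\S5]{Milnor}. The characteristic is arbitrary until
Proposition \ref{prop:local}.

\begin{lem}\label{lem:seminormal}
Suppose that $NK_0(A)=NK_1(A)=0$, and let $F$ be the total ring of
fractions of $A$. Then $A$ is reduced, and it contains every $y\in F$ such
that $y^n\in A$ for all large $n$.
\end{lem}

\begin{proof}
If $\epsilon\in A$ is nilpotent, then the unit $1+\epsilon t$ defines a
class in $NK_1(A)=0$. Taking determinants gives $\epsilon=0$.

Suppose that $y\notin A$. Replacing $y$ by its highest power outside $A$,
we may assume that $y^n\in A$ for all $n\ge2$. The product of the
$A[t]$-submodules $I=(1+yt,\,y^2t^2)$ and $J=(1-yt,\,y^2t^2)$ of $F[t]$
lies in $A[t]$, and contains $(1-y^2t^2)(1+y^2t^2)+y^4t^4=1$. Thus $I$ is
invertible. Setting $t=0$ maps $I$ onto $A$, so $I/tI\cong A$. As
$NK_0(A)=0$, the module $I$ is stably free of rank one, and hence free. A
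generator is a unit of $F[t]$, so it is a constant, $F$ being reduced.
Setting $t=0$ shows that this constant is a unit of $A$. Therefore
$I=A[t]$ and $y\in A$, a contradiction.
\end{proof}

\begin{lem}\label{lem:cocycle}
Suppose that $NK_2(A)=0$. If $g\in E(A)$ commutes with
$h=1+h_1t+h_2t^2+\cdots\in E(A[t])$, then $\tr(h_1\,g^{-1}dg)=0$ in
$\Omega^1_A$.
\end{lem}

\begin{proof}
Extend $d$ to a derivation $A[t]\to\Omega^1_A[t]$ by $dt=0$. For
$u\in E(A[t])$, put $\alpha(u)=u^{-1}du$ and
$\beta(u)=(\partial u/\partial t)\,u^{-1}$. The Leibniz rule gives
\[
\alpha(uv)=v^{-1}\alpha(u)v+\alpha(v),\qquad
\beta(uv)=\beta(u)+u\beta(v)u^{-1}.
\]
It follows that $\phi(u,v)=\tr(\alpha(u)\beta(v))$ is a normalized
$2$-cocycle with values in the trivial module $\Omega^1_A[t]$, since
\[
\phi(uv,w)-\phi(v,w)=\tr\bigl(\alpha(u)\,v\beta(w)v^{-1}\bigr)
=\phi(u,vw)-\phi(u,v).
\]
Because $gh=hg$, the chain $[g|h]-[h|g]$ is a cycle in the normalized bar
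complex of $E(A[t])$. It vanishes at $t=0$, so its homology class lies in
$NK_2(A)=0$. Hence $\phi(g,h)=\phi(h,g)$, and this is zero because
$\beta(g)=0$. Now set $t=0$.
\end{proof}

\begin{cor}\label{cor:trace}
Suppose that $NK_2(A)=0$, and let $R=S^{-1}A$. If $P,Q\in M_n(R)$ satisfy
$PQ=QP=0$, then $\tr(Q\,dP)=0$ in $\Omega^1_R$.
\end{cor}

\begin{proof}
Since $QP=0$, multiplying both matrices by $s\in S$ multiplies
$\tr(Q\,dP)$ by $s^2$. So we may clear denominators and assume that $R=A$.
Apply Lemma \ref{lem:cocycle} to the commuting block matrices
\[
g=\begin{pmatrix}1&P\\0&1\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\tQ&1\end{pmatrix}.\qedhere
\]
\end{proof}

For the next three statements, $A$ is a $K_2$-regular noetherian ring
containing a field, $(R,\mfm,k)$ is its local ring at a prime, and
$R\subseteq B$ is a finite ring extension such that
\begin{equation}\label{setup}
\text{$\mfm$ is a radical ideal of $B$ containing a nonzerodivisor of $B$.}
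\end{equation}
Thus $L=B/\mfm$ is a reduced finite $k$-algebra, and $V=\mfm/\mfm^2$ is an
$L$-module. As $k$ is separable over the prime field, the conormal sequence
\begin{equation}\label{conormal}
0\to V\xrightarrow{\ d\ }\Omega^1_R\otimes_R k\to\Omega^1_k\to0
\end{equation}
is exact \cite[Theorems 25.2 and 26.9]{Matsumura}. In particular,
$\Lambda^2_kV$ is a subspace of
$\Omega^2_R\otimes_R k=\Lambda^2_k(\Omega^1_R\otimes_R k)$.

\begin{lem}\label{lem:scalar}
If $z\in L$ satisfies $a\wedge za=0$ in $\Lambda^2_kV$ for all $a\in V$,
then $z\in k$.
\end{lem}

\begin{proof}
Every nonzero vector is an eigenvector, so $z$ acts on $V$ as a scalar
$\lambda\in k$. If $w\in B$ lifts $z-\lambda$, then
$w\mfm\subseteq\mfm^2$. By the determinant trick, $\mfm$ is annihilated by
some $w^r+\mu_1w^{r-1}+\dots+\mu_r$ with $\mu_i\in\mfm$. By \eqref{setup}
this element is zero, so $w^r\in\mfm$ and $w\in\mfm$.
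\end{proof}

The following calculation is the heart of the proof.

\begin{lem}\label{lem:companion}
If $x\in L$ has separable minimal polynomial over $k$, then
$c\wedge xa=xc\wedge a$ in $\Lambda^2_kV$ for all $a,c\in V$.
\end{lem}

\begin{proof}
Lift $x$ to $B$, keeping its name, and lift its minimal polynomial to a
monic $f\in R[T]$. Then $f(x)\in\mfm\subset R$, so after subtracting
$f(x)$ from the constant term we have $f(x)=0$. Let $Y$ be the companion
matrix of $f$, which has entries in $R$, and let $M$ be the adjugate of
the matrix $x-Y$ over $B$. Since $\det(T-Y)=f(T)$, we have
\[
(x-Y)M=M(x-Y)=0,\qquad \tr M=f'(x).
\]
Given $a,b\in\mfm$, put
\[
P=a(x-Y),\qquad Q=bM,\qquad c=bf'(x).
\]
Because $\mfm$ is an ideal of $B$, the entries of $P$ and $Q$ lie in
$\mfm\subset R$. Moreover $PQ=QP=0$, $\tr Q=c$ and $\tr(QY)=xc$. As
$dP=d(xa)-Y\,da-a\,dY$, Corollary \ref{cor:trace} gives
\[
0=\tr(Q\,dP)=c\,d(xa)-(xc)\,da-a\tr(Q\,dY).
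\]
The last term lies in $\mfm^2\Omega^1_R$, which $d$ maps into
$\mfm\Omega^2_R$. Applying $d$ therefore yields
$dc\wedge d(xa)=d(xc)\wedge da$ in $\Omega^2_R\otimes_R k$, which is the
required identity. Finally, $f'(x)$ is a unit in $L$ by separability, so
every element of $V$ is represented by some $c=bf'(x)$.
\end{proof}

\begin{prop}\label{prop:local}
If $k$ has characteristic zero, then $B=R$.
\end{prop}

\begin{proof}
Let $x\in L$. Since $L$ is reduced, the minimal polynomial of $x$ is
squarefree, hence separable. Lemma \ref{lem:companion} with $c=a$ gives
$2\,a\wedge xa=0$ for all $a\in V$, so $x\in k$ by Lemma \ref{lem:scalar}.
Thus $B/\mfm=R/\mfm$.
\end{proof}

\begin{thm}\label{thm:normal}
Every $K_2$-regular noetherian $\Q$-algebra $A$ is normal.
\end{thm}

\begin{proof}
By Lemma \ref{lem:seminormal}, $A$ is reduced, so we must show that it
equals its integral closure $\bar A$ in its total ring of fractions. If
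not, the nonzero $A$-module $\bar A/A$ has an associated prime
\[
\mfp=\{a\in A : ax\in A\},\qquad x\in\bar A.
\]
This prime contains a nonzerodivisor of $\bar A$, namely a denominator of
$x$. Let $a\in\mfp$. Multiplying an integral equation of degree $n$ for
$x$ by $a^n$ shows that $(ax)^n\in aA\subseteq\mfp$, so $ax\in\mfp$. Hence
$\mfp$ is an ideal of $A[x]$. It is a radical ideal: if $y\in A[x]$ has a
power in $\mfp$, then all large powers of $y$ are in $\mfp$, so $y\in A$
by Lemma \ref{lem:seminormal}, and then $y\in\mfp$.

It follows that $R=A_\mfp$ and $B=A[x]\otimes_AA_\mfp$ satisfy
\eqref{setup}. By Proposition \ref{prop:local}, $B=R$. This means that
$sx\in A$ for some $s\in A\setminus\mfp$, contrary to the definition of
$\mfp$.
\end{proof}

\section{The case of positive characteristic.}\label{sec:p}

Characteristic zero entered only through Proposition \ref{prop:local}. In
characteristic $p$ we also have to exclude purely inseparable extensions
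$L/k$, and for this we use a variant of Corollary \ref{cor:trace}.

\begin{lem}\label{lem:nilpotent}
Suppose that $A$ is $K_2$-regular, and let $R=S^{-1}A$. If
$Y,N\in M_n(R)$ commute and $N$ is nilpotent, then $\tr(N\,dY)=0$ in
$\Omega^1_R$.
\end{lem}

\begin{proof}
As $R$ is reduced, the nilpotent matrix $NY$ has trace zero. So
multiplying both matrices by $s\in S$ multiplies $\tr(N\,dY)$ by $s^2$,
and again we may assume that $R=A$. Put
\[
g=\begin{pmatrix}Y&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&Y\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in E(A),\qquad
h_1=\begin{pmatrix}N&0\\0&N\end{pmatrix}g.
\]
Then $h_1$ is nilpotent and commutes with $g$. The invertible matrix
$h=1+h_1t$ lies in $E(A[t])$ because $NK_1(A)=0$. By
Lemma \ref{lem:cocycle}, $\tr(N\,dY)=\tr(h_1\,g^{-1}dg)=0$.
\end{proof}

\begin{prop}\label{prop:local-p}
In the situation of \eqref{setup}, if $k$ has characteristic $p>0$ then
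$B=R$.
\end{prop}

\begin{proof}
We first check that every $x\in L$ with separable minimal polynomial lies
in $k$. For odd $p$, take $c=a$ in Lemma \ref{lem:companion} as before.
For $p=2$, take $c=xa$ to get $a\wedge x^2a=0$. Then $x^2\in k$ by
Lemma \ref{lem:scalar}, and $x\in k$ by separability. In particular $L$
has no nontrivial idempotents, so it is a field, purely inseparable over
$k$.

If $L\ne k$, there is an $x\in B\setminus R$ with $y=x^p\in R$. The
residue of $y$ is not a $p$th power in $k$. Hence $y$ is a unit of $R$,
and $dy$ has nonzero image in $\Omega^1_k$ \cite[\S26]{Matsumura}. Since
$\mfm\neq0$, we can choose $a\in\mfm\setminus\mfm^2$. Let $Y$ be the
companion matrix of $T^p-y$, and put $N=(xa)Y^{-1}-a\in M_p(R)$. Then $N$
commutes with $Y$, and $N^p=(xa)^py^{-1}-a^p=0$. As $\det Y=\pm y$ and
$\tr Y=0$, Lemma \ref{lem:nilpotent} gives
\[
0=\tr(N\,dY)=(xa)\tr(Y^{-1}dY)-a\,d(\tr Y)=(xa)\,y^{-1}dy.
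\]
Multiplying by $y$ and applying $d$, we get $d(xa)\wedge dy=0$ in
$\Omega^2_R\otimes_Rk$. But $xa$ is nonzero in $V$ and $dy$ is nonzero in
$\Omega^1_k$, so by \eqref{conormal} the vectors $d(xa)$ and $dy$ are
linearly independent in $\Omega^1_R\otimes_Rk$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:normal-p}
Every $K_2$-regular noetherian $\mathbb{F}_p$-algebra is normal.
\end{thm}

\begin{proof}
Use Proposition \ref{prop:local-p} in place of
Proposition \ref{prop:local} in the proof of Theorem \ref{thm:normal}.
\end{proof}

\begin{question}
If $R$ does not contain a field, the residue characteristic $p$ may be
nonzero in $\mfm/\mfm^2$ although $dp=0$, and then \eqref{conormal} is not
exact on the left. Is a $K_2$-regular noetherian ring of mixed
characteristic nevertheless normal?
\end{question}

\end{document}
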